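\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\HH{\mathbb H}
\newcommand\SL{\textnormal{SL}}
\newcommand\GL{\textnormal{GL}}
\newcommand\Hom{\textnormal{Hom}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hyperbolic volume and certifying representations of sutured manifolds}
\author{Claude}
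\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from above the dimension of a representation needed to certify that a sutured manifold is taut. A taut sutured handlebody is a twisted homology product for a generic representation of any dimension exceeding a constant which depends only on the hyperbolic volume of its guts. For an arbitrary atoroidal taut sutured manifold, a symmetric power of the geometric representation, again of dimension bounded in terms of volume, satisfies a weaker condition which still implies tautness. We also give explicit bounds in terms of combinatorial data.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The boundary of a \emph{sutured} $3$-manifold $M$ is divided by a family of annuli $\gamma$ into two surfaces $R_+$ and $R_-$. Following Gabai~\cite{Ga}, $M$ is \emph{taut} when it is irreducible and these surfaces are as simple as their homology class allows. For example, the complement of a Seifert surface is taut exactly when the surface has minimal genus.

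Tautness can be verified by linear algebra. A representation $\alpha$ of $\pi_1(M)$ is \emph{certifying}, and $M$ is an \emph{$\alpha$-homology product}, if the twisted homology groups $H_*(M,R_\pm;E_\alpha)$ vanish.

\begin{theorem}[Friedl--Kim \cite{FK}]\label{Thm:FK}
A balanced sutured manifold is taut if and only if it has a certifying representation $\pi_1(M)\to\GL_n(\C)$ for some $n$.
\end{theorem}

The representation is produced by virtual fibering \cite{Ag}, and the proof says nothing about $n$. Nichols~\cite{Ni} therefore raised the following problem.

\begin{question}\label{Q}
How is the size of the smallest certifying representation governed by the topology of $M$?
\end{question}

Agol and Dunfield~\cite{AD} had conjectured that $\SL_2(\C)$ always suffices. They were motivated by the computations of Dunfield, Friedl and Jackson~\cite{DFJ} with the geometric representations of hyperbolic knots, and they proved their conjecture for books of $I$-bundles and for certain handlebodies of genus two. Nichols studied handlebodies and obtained lower bounds: dimension one is not always enough, and no fixed dimension is enough if the representation is required to be solvable. In this paper we prove upper bounds.

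\subsection{Statement of Results}

Call $M$ \emph{atoroidal} if $\pi_1(M)$ contains no $\Z^2$. An atoroidal taut sutured manifold splits along annuli into $I$-bundles, solid tori, and hyperbolic pieces with totally geodesic boundary. The hyperbolic pieces are the \emph{guts} of $M$, and we write $\vol(M)$ for their total volume. The books of $I$-bundles treated in \cite{AD} have volume zero. Our first result is that, for handlebodies, volume controls the answer to Question~\ref{Q}.

\begin{theorem}\label{Thm:hb}
For every $v$ there is an $n_1(v)$ with the following property. Let $M$ be a taut sutured handlebody, each of whose guts components has volume at most $v$. Then for every $n\ge n_1(v)$, the certifying representations form a non-empty Zariski open subset of $\Hom(\pi_1(M),\SL_n(\C))$. In particular, some take values in $\textnormal{SU}(n)$, and some in $\SL_n(\Z)$.
\end{theorem}

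The bound involves neither the genus nor the length of the sutures, so it is uniform over large infinite families.

\begin{corollary}\label{Cor:twist}
Fix a sutured handlebody $(M,\gamma)$ and Dehn twists $T_1,\ldots,T_m$ of $\partial M$. There is a single $n$ such that every taut manifold of the form $(M,T_1^{k_1}\cdots T_m^{k_m}\gamma)$, with $k_i\in\Z$, has a certifying representation of dimension $n$.
\end{corollary}

To go beyond handlebodies we use a weaker certificate. Define the \emph{defect} of $\alpha$ by
\[
d(M,\alpha)=\dim H_1(M,R_-;E_\alpha),
\]
and say that $\alpha$ is \emph{weakly certifying} if $d(M,\alpha)<\dim\alpha$. This inequality already forces a balanced sutured manifold to be taut (Lemma~\ref{Lem:gap}). Let $\sigma_n$ be the $n$-dimensional irreducible representation of $\SL_2(\C)$.

\begin{theorem}\label{Thm:geom}
For every $v$ there is an $n_2(v)$ with the following property. Let $M$ be an atoroidal taut sutured manifold with $\vol(M)\le v$, and let $\rho:\pi_1(M)\to\SL_2(\C)$ be any faithful representation without parabolics. Then $\sigma_n\rho$ is weakly certifying for some $n\le n_2(v)$.
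\end{theorem}

Such a $\rho$ always exists, by Thurston's hyperbolization theorem. If $M$ is obtained by cutting a closed hyperbolic manifold $N$ along a non-separating incompressible surface, then $\vol(M)\le\vol(N)$ by Agol, Storm and Thurston~\cite{AST}. Thus tautness of the surface is decided by the first $n_2(\vol(N))$ symmetric powers of the geometric representation of $N$. The dependence on volume in Theorem~\ref{Thm:geom} cannot be removed (Proposition~\ref{Prop:sharp}).

The functions $n_1$ and $n_2$ are computable, but we have no formula for them. In terms of combinatorial data we can be explicit.

\begin{theorem}\label{Thm:eff}
There is an absolute constant $C$ with the following property. Let $R$ be a connected, oriented, non-separating surface in a closed hyperbolic manifold $N$, or a Seifert surface in the exterior $N$ of a hyperbolic knot. Suppose $R$ is a subcomplex of a triangulation of $N$ with $t$ tetrahedra, and let $\rho:\pi_1(N)\to\SL_2(\C)$ be a lift of the holonomy. If the manifold $M$ obtained by cutting along $R$ is taut, then $\sigma_n\rho$ is weakly certifying for $M$ for every $n\ge\exp(t^{Ct})$.
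\end{theorem}

\begin{proposition}\label{Prop:linear}
Let $M$ be a taut sutured handlebody of genus $g$ whose sutures cross a complete system of $g$ disks $2L$ times. Then a generic representation to $\GL_n(\C)$ is certifying for every $n\ge\max\{1,L-g-1\}$.
\end{proposition}

Our results have two limitations. We do not obtain a bound independent of $M$. And when $M$ is not a handlebody we obtain only weakly certifying representations; in particular, we make no claim about the degrees of twisted Alexander polynomials.

The closest earlier work is that of Guerrero S\'anchez and Souza~\cite{GS}. Building on Fu~\cite{Fu}, they show that ranks in the representations $\sigma_n$ approximate $L^2$-ranks. Together with Herrmann's theorem~\cite{He} that taut sutured manifolds are $L^2$-acyclic, this gives $d(M,\sigma_n\rho)=o(n)$ for each fixed $M$ and $\rho$. What we add is an explicit form of the approximation, uniformity over all $M$ of bounded volume and all $\rho$, and the passage to exact homology products for handlebodies. Proposition~\ref{Prop:linear} is a short consequence of a theorem of Derksen and Makam~\cite{DM}.

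Section~\ref{s:defs} collects definitions and shows that weak certificates suffice. Section~\ref{s:sym} proves the approximation theorem, and shows that the dimension it requires depends only on the number of terms in a matrix. Section~\ref{s:guts} computes the defect from matrices whose number of terms is linear in the volume. We treat handlebodies in Section~\ref{s:hb} and the geometric representation in Section~\ref{s:geom}.

\section{Basic definitions and facts}\label{s:defs}

\subsection{Sutured manifolds}

Our sutured manifolds $(M,R_\pm,\gamma)$ are compact, connected and oriented. The sutures $\gamma$ are annuli, possibly none, and both $R_\pm$ are non-empty. We exclude the ball, for which there is nothing to prove. For a surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components.

\begin{definition}
We say $M$ is \emph{balanced} if it is irreducible, $\chi(R_+)=\chi(R_-)$, and no component of $R_\pm$ is a disk or a sphere. It is \emph{taut} if it is irreducible, and $R_\pm$ are incompressible and minimize $\chi_-$ in their class in $H_2(M,\gamma)$.
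\end{definition}

A taut $M$ is balanced, its sutures are $\pi_1$-injective, and $\pi_1(M)$ is infinite and torsion-free.

\subsection{Twisted homology products}

Let $M$ be balanced. The groups $H_k(M,R_-;E_\alpha)$ vanish for $k=0,3$, and $\chi(M,R_-)=0$. Hence $d(M,\alpha)$ is also the dimension of $H_2(M,R_-;E_\alpha)$. By Poincar\'e duality,
\begin{equation}\label{eq:dual}
\alpha\text{ is certifying}\iff d(M,\alpha)=d(M,\alpha^*)=0,
\end{equation}
where $\alpha^*$ is the dual representation. Each of the two conditions on the right is Zariski open in $\alpha$.

The next lemma is a quantitative form of the argument in \cite[\S3]{FK} and \cite[\S3]{AD}.

\begin{lemma}\label{Lem:gap}
A balanced sutured manifold with a weakly certifying representation is taut.
\end{lemma}

\begin{proof}
Let $n=\dim\alpha$, and take all coefficients in $E_\alpha$. Suppose $S$ is a properly embedded surface whose boundary consists of essential curves in $\gamma$. Suppose also that $S$ splits $M$ into $M_-\supset R_-$ and $M_+\supset R_+$, and that every component of $M_\pm$ meets $R_\pm$. Then $H_0(M_-,R_-)=0$ and $\chi(M_-,R_-)=\frac12(\chi(S)-\chi(R_-))$. By excision and duality, $H_3(M,M_-)=H_3(M_+,S)=0$, so $H_2(M_-,R_-)$ injects into $H_2(M,R_-)$. Therefore $d(M,\alpha)\ge n\chi(M_-,R_-)$, and $d(M,\alpha)\ge n$ as soon as $\chi(S)>\chi(R_-)$. It remains to find such an $S$ when $M$ is not taut.

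Suppose some $S$ in the class of $R_-$ has $\chi_-(S)<\chi_-(R_-)$. Cap off any boundary curves which are inessential in $\gamma$. Algebraic intersection with $S$ defines a locally constant integer function on $M-S$, equal to $0$ on $R_-$ and to $1$ on $R_+$. Let $M_-$ be the closure of the set where it is at most $0$, and $M_+$ the closure of the rest. Whenever a component of $M_\pm$ misses $R_\pm$, transfer it to the other side. In the end the common frontier $S'$ is a union of components of $S$, so $\chi(S')\ge-\chi_-(S)>\chi(R_-)$.

Otherwise $R_\pm$ minimize $\chi_-$ but have a compressible component, which must be a torus or an annulus. A torus would be the whole boundary of a solid torus, which is impossible as both $R_\pm$ are non-empty. Compressing the annulus gives a surface as above with $\chi(S)=\chi(R_\pm)+2$.
\end{proof}

\subsection{$L^2$-Betti numbers}

Our general reference is \cite{Lu02}. The $L^2$-Betti numbers of a pair with fundamental group $\Gamma$ are the dimensions of its homology groups with coefficients in the algebra $\mathcal U(\Gamma)$ of affiliated operators. In this algebra $1-g$ is invertible whenever $g$ has infinite order.

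\begin{theorem}[Herrmann \cite{He}]\label{Thm:He}
If $M$ is taut, all $L^2$-Betti numbers of $(M,R_-)$ vanish.
\end{theorem}

Let $A$ be a matrix over $\Z[\Gamma]$. Its \emph{length} $|A|$ is the sum of the absolute values of all coefficients of all its entries. Note that word lengths in $\Gamma$ play no part in this. For a representation $\alpha$, set $\rk_\alpha(A)=\rank\alpha(A)/\dim\alpha$. Let $\rk_\Gamma(A)$ be the von Neumann rank, which does not change when $\Gamma$ is enlarged.

Suppose $A$ has $b$ columns and $|A|\le s$, where $s\ge2$. Then $A$ has operator norm at most $s$ in every unitary representation. For $\ell\ge2$ put
\[
\tau_\ell(A)=\tr_\Gamma\big((1-s^{-2}A^*A)^\ell\big),
\]
where $\tr_\Gamma$ adds the coefficients of $1\in\Gamma$ along the diagonal.

\begin{lemma}[L\"uck \cite{Lu94}]\label{Lem:Luck}
If $\Gamma$ is finitely generated and residually finite, then
\[
\tau_\ell(A)\le b-\rk_\Gamma(A)+b\left(\frac{4\log s}{\log\ell}+e^{-\sqrt\ell/s^2}\right).
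\]
\end{lemma}

\begin{proof}
The spectral measure $\nu$ of $A^*A$ has mass $b$ and support in $[0,s^2]$, and $\nu(\{0\})=b-\rk_\Gamma(A)$. In the regular representation of a finite quotient, the product of the nonzero eigenvalues of $A^*A$ is a positive integer. So for $\eta<1$, the normalized number of eigenvalues in $(0,\eta)$ is at most $2b\log s/\log(1/\eta)$. This bound passes to the weak limit $\nu$. Now take $\eta=\ell^{-1/2}$ in $\tau_\ell(A)=\int(1-x/s^2)^\ell\,d\nu$.
\end{proof}

\section{Ranks in symmetric powers}\label{s:sym}

In this section $A$ is a matrix over $\Z[\Gamma]$ with $b$ columns and $|A|\le s$, where $s\ge 2$ and $\Gamma\le\SL_2(\C)$. We may assume $\Gamma$ is generated by the elements $g_1,\ldots,g_m$ occurring in $A$. It is then residually finite. Let $\Lambda\subset\C$ be the ring generated by the entries of the $g_i$. We realize $\sigma_n$ on the binary forms of degree $n-1$.

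\subsection{Reduction modulo a prime}

Modulo a prime, a high symmetric power is built almost entirely from copies of one signed permutation representation. This representation lifts to a unitary one, to which spectral estimates apply.

\begin{definition}
Let $q$ be a power of an odd prime $p$. A ring homomorphism $\theta:\Lambda\to\F_q$ is \emph{$\ell$-faithful} if every word $w$ of length at most $2\ell$ in the $g_i^{\pm1}$ with $\theta(w)=\pm1$ is trivial in $\Gamma$.
\end{definition}

\begin{proposition}\label{Prop:modp}
If there is an $\ell$-faithful homomorphism to $\F_q$, then for every $n$,
\[
b-\rk_{\sigma_n}(A)\le\tau_\ell(A)+b\left(\frac{\log s}{\log p}+\frac{q^3}{n}\right).
\]
\end{proposition}

\begin{proof}
Let $G=\SL_2(\F_q)$ and $h=|G|/2$. Let $I$ be the lattice of functions $f:G\to\Z$ with $f(-g)=(-1)^{n-1}f(g)$. It has rank $h$, and $G$ acts on it by signed permutation matrices. Every element other than $\pm1$ has trace zero. Let $B$ be the integer matrix by which $A$ acts on $I^b$, through $\theta$. Write $r$ and $r_p$ for its ranks over $\Q$ and over $\F_p$.

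The matrix $(1-s^{-2}B^TB)^\ell$ is positive semidefinite and is the identity on $\ker B$. Since $\theta$ is $\ell$-faithful, its trace is $h\tau_\ell(A)$. Thus
\begin{equation}\label{eq:char0}
bh-r\le h\tau_\ell(A).
\end{equation}
A nonzero $r\times r$ minor of $B$ has absolute value at most $s^r$, and it is divisible by $p^{r-r_p}$. Thus
\begin{equation}\label{eq:charp}
r-r_p\le bh\log s/\log p.
\end{equation}

Now let $V$ be the space of binary forms of degree $n-1$ over $\overline\F_q$, and let $j=\lfloor n/h\rfloor$. All but finitely many lines in $\overline\F_q^{\,2}$ have stabilizer $\{\pm1\}$ in $G$. Choose vectors $v_1,\ldots,v_j$ spanning such lines, from distinct orbits of lines. Restricting forms to the sets $Gv_i$ defines a $G$-map
\[
V\longrightarrow(I\otimes\overline\F_q)^j.
\]
It is onto, since a form of degree $n-1$ may be prescribed on any $jh\le n$ distinct lines. Its kernel has dimension less than $h$. Hence the kernel of $A$ on $V^b$ has dimension at most $j(bh-r_p)+bh$.

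Applying $\theta$ cannot increase rank, so the same bound holds for the kernel of $\sigma_n(A)$. Divide by $n$, and use \eqref{eq:char0} and \eqref{eq:charp}.
\end{proof}

We recover the half of the theorem of \cite{GS} that we need.

\begin{corollary}\label{Cor:lim}
If $\Gamma$ is torsion-free, then $\liminf_{n}\rk_{\sigma_n}(A)\ge\rk_\Gamma(A)$.
\end{corollary}

\begin{proof}
Fix $\ell\ge2$. For each nontrivial word $w$ of length at most $2\ell$, choose a nonzero entry of $w^2-1$. Adjoin to $\Lambda$ the inverses of these entries and of $\ell!$. The resulting ring is finitely generated, so it has a finite residue field. This gives an $\ell$-faithful homomorphism with $p>\ell$. Apply Proposition~\ref{Prop:modp} and Lemma~\ref{Lem:Luck}, letting first $n$ and then $\ell$ tend to infinity.
\end{proof}

\subsection{Uniformity}

The field $\F_q$ above depends on the arithmetic of $\Gamma$. Nevertheless, the first good value of $n$ can be bounded without reference to $\Gamma$.

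\begin{proposition}\label{Prop:unif}
For every $s$ there is a $K(s)$ with the following property. If $\Gamma\le\SL_2(\C)$ is torsion-free, $|A|\le s$, and $r=\lfloor\rk_\Gamma(A)\rfloor$, then $\rk_{\sigma_n}(A)>r-1$ for some even $n\le K(s)$.
\end{proposition}

\begin{proof}
Delete the zero rows and columns of $A$, and write
\[
A=\sum_{i=1}^m\varepsilon_i\,g_i\,e_i,\qquad m\le s,
\]
where $\varepsilon_i=\pm1$, the $e_i$ are matrix units, and repetitions are allowed. Call the data consisting of $r$, the shape of $A$, the $\varepsilon_i$ and the $e_i$ a \emph{pattern}. There are finitely many patterns, so we may fix one.

Regard $(g_1,\ldots,g_m)$ as a variable point of $\SL_2(\C)^m$. The set
\[
U_n=\Big\{(g_i):\ \rank\sum\nolimits_i\varepsilon_i\,e_i\otimes\sigma_n(g_i)>(r-1)n\Big\}
\]
is Zariski open. Since the Zariski topology is Noetherian, the union of the $U_n$ over all even $n$ is already the union over the even $n\le K$, for some $K$. By Corollary~\ref{Cor:lim}, this union contains every tuple arising from a pair $(\Gamma,A)$ as in the statement.
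\end{proof}

\begin{remark}
The function $K$ is computable. Take $\ell=s^{20s}$. Consider the tuples for which no word of length at most $2\ell$ equals $-1$, and for which $\tau_\ell(A)\le b-r+\frac12$. They form an explicit constructible set, which contains all the relevant tuples by Lemma~\ref{Lem:Luck}. The proof of Corollary~\ref{Cor:lim} shows that this set is covered by the $U_n$ with $n$ even, and quantifier elimination finds a finite subcover.
\end{remark}

\section{Reducing to the guts}\label{s:guts}

Let $M$ be taut and atoroidal, and write $R=R_+\cup R_-$. We use the characteristic submanifold of $(M,R)$ and Thurston's hyperbolization theorem; see \cite{JS,Mo}. They provide finitely many disjoint $\pi_1$-injective annuli, with boundary in $R$, which cut $M$ into pieces $P$ of three kinds:
\begin{enumerate}
\item solid tori, meeting $R$ in $\pi_1$-injective annuli;
\item $I$-bundles over surfaces of negative Euler characteristic, meeting $R$ in the $\partial I$-bundle;
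\item \emph{guts components}, which after removal of the annuli $\overline{\partial P-R}$ carry a complete hyperbolic metric of finite volume with totally geodesic boundary.
\end{enumerate}
The doubles of the guts components are the hyperbolic pieces of the double $DM$ of $M$ along $R$. Hence $\vol(M)$ is a universal multiple of the Gromov norm of $DM$.

\begin{definition}
A module or representation is \emph{admissible} if $1-g$ acts invertibly on it for every $g\ne1$.
\end{definition}

Infinite cyclic subgroups have no homology with admissible coefficients. The module $\mathcal U(\pi_1(M))$ is admissible. The aim of this section is the following.

\begin{proposition}\label{Prop:guts}
There is a universal constant $c$ with the following property. For each guts component $P$ there is a matrix $A_P$ over $\Z[\pi_1(M)]$ such that $|A_P|\le c\vol(P)$, the number $r_P=\rk_{\pi_1(M)}(A_P)$ is an integer, and every admissible representation $\alpha$ satisfies
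\[
\frac{d(M,\alpha)}{\dim\alpha}=\sum_P\big(r_P-\rk_\alpha(A_P)\big).
\]
\end{proposition}

Volume does not bound the size of a triangulation of $P$, because of its thin part. We will see that admissible coefficients allow us to ignore this. The covering argument goes back to J\o rgensen and Thurston~\cite{Th}; compare Gelander~\cite{Ge}.

\begin{lemma}\label{Lem:nerve}
Let $P$ be a guts component and $\pi=\pi_1(P)$. There is a finite complex $C_*$ of based free $\Z[\pi]$-modules, whose boundary matrices have total length at most $c\vol(P)$, such that $H_*(P,P\cap R_-;E)\cong H_*(C_*\otimes_{\Z[\pi]}E)$ for every admissible $E$.
\end{lemma}

\begin{proof}
Write the double of $P$ along its geodesic boundary as $\HH^3/\Delta$. The universal cover of $P$ is a convex set $\widetilde P\subset\HH^3$ bounded by disjoint planes, and $\pi\le\Delta$. The product of the reflections in two of these planes is a nontrivial element of $\Delta$.

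Fix $\mu$ so that $2\mu$ is a Margulis constant. The \emph{thin sets} are the components of the set of points moved less than $\mu$ by a nontrivial element of $\Delta$. They are open horoballs and tubes, so they are convex and have abelian stabilizers. By the Margulis lemma, distinct thin sets are at least $\mu/2$ apart.

Put $\delta=\mu/5$. Let $X$ be a maximal $\pi$-invariant $\delta$-separated subset of the complement of the thin sets in $\widetilde P$. The thin sets and the open balls $B(x,\delta)$, for $x\in X$, cover $\widetilde P$. Each ball meets at most one thin set, and a universally bounded number of other balls. It also meets at most one boundary plane, since otherwise a product of two reflections would move $x$ less than $4\delta<\mu$. So at least half of $B(x,\delta/2)$ lies in $\widetilde P$, and $|X/\pi|$ is at most a universal multiple of $\vol(P)$.

Let $\mathcal N$ be the nerve of this cover of $\widetilde P$. For each boundary plane $\Pi$ lying over $R_-$, let $\mathcal N_\Pi$ be the nerve of the induced cover of $\Pi$. Define $D_*$ to be the mapping cone of the map of simplicial chain complexes
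\[
\bigoplus_\Pi C_*(\mathcal N_\Pi)\longrightarrow C_*(\mathcal N).
\]
All non-empty intersections in these covers are convex. The Mayer--Vietoris double complexes therefore connect $D_*$, by $\pi$-equivariant quasi-isomorphisms, to the singular chain complex of $(\widetilde P,\bigcup\Pi)$. Consequently $H_*(P,P\cap R_-;E)$ is the homology of the derived tensor product of $D_*$ with $E$.

Every simplex of positive dimension in one of our nerves has a ball as a vertex. Every thin vertex lies on an edge, since $\widetilde P$ and $\Pi$ are connected and lie in no thin set. It follows that the nerves have universally bounded dimension, and that the number of $\pi$-orbits of generators of $D_*$ is at most a universal multiple of $\vol(P)$.

A simplex with a ball as a vertex has trivial stabilizer, as $\pi$ is discrete and torsion-free. So the generators of $D_*$ with nontrivial stabilizer are thin vertices, and they span a subcomplex $D'_*$. Their stabilizers are infinite cyclic, because $\pi$ contains no $\Z^2$. For an infinite cyclic $Z\le\pi$ and an admissible $E$,
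\[
\operatorname{Tor}_*^{\Z[\pi]}(\Z[Z\backslash\pi],E)=H_*(Z;E)=0.
\]
Thus $D'_*$ contributes nothing to the derived tensor product, and the free complex $C_*=D_*/D'_*$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:guts}]
With admissible coefficients $E$, the cutting annuli and their boundary circles are acyclic. By Mayer--Vietoris,
\[
H_*(M,R_-;E)=\bigoplus_PH_*(P,P\cap R_-;E),
\]
where $P$ ranges over all the pieces. Taking $E=\mathcal U(\pi_1(M))$, Theorem~\ref{Thm:He} shows that every pair $(P,P\cap R_-)$ is $L^2$-acyclic. In particular, it has Euler characteristic zero.

Solid tori contribute nothing to the sum. Suppose $P$ is an $I$-bundle over a surface $S$ with $\chi(S)<0$. Then $P\cap R_-$ covers $S$ with degree $0$, $1$ or $2$, and the Euler characteristic forces degree $1$. So $P$ deformation retracts to $P\cap R_-$, and again contributes nothing.

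For a guts component $P$, let $A_P$ be the block diagonal matrix $\partial_1\oplus\partial_2$ formed from the complex of Lemma~\ref{Lem:nerve}, and let $r_P$ be the rank of $C_1$. Then
\[
\dim H_1(P,P\cap R_-;E_\alpha)=\dim\alpha\cdot\big(r_P-\rk_\alpha(A_P)\big).
\]
Likewise the first $L^2$-Betti number of the pair is $r_P-\rk_{\pi_1(M)}(A_P)$, and we have seen that it is zero.
\end{proof}

\section{The case of handlebodies}\label{s:hb}

For a free group $F$ of rank $g$, the variety $\Hom(F,\SL_n(\C))=\SL_n(\C)^g$ is irreducible. We say a property holds for \emph{generic} $\alpha$ if it holds on a non-empty Zariski open set. The following fact lets us round an approximate rank up to an exact one. It is a form of Amitsur's theorem on generic matrices, and we prove it by a device of Borel~\cite{Bo83}.

\begin{lemma}\label{Lem:int}
For a matrix $A$ over $\Z[F]$, the maximum of $\rk_\alpha(A)$ over $\Hom(F,\SL_n(\C))$ is an integer, and it is attained by generic $\alpha$.
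\end{lemma}

\begin{proof}
The maximum is attained on a Zariski open set. Let $\mathbb D$ be a central division algebra of degree $n$ over $\Q$, and identify $\mathbb D\otimes\C$ with the $n\times n$ matrices. The elements of $\mathbb D$ of reduced norm one are Zariski dense in $\SL_n(\C)$ \cite[18.3]{Bo91}. So the maximum is attained by some $\alpha$ with values in $\mathbb D$. Gaussian elimination over $\mathbb D$ shows that the rank of $\alpha(A)$ is a multiple of $n$.
\end{proof}

The next statement concerns only free groups. For $1\times1$ matrices, a much better bound is given in \cite{ACDM}.

\begin{proposition}\label{Prop:few}
Let $A$ be a matrix over $\Z[F]$ with $|A|\le s$, and let $n\ge sK(s)^2$. Then a generic $\alpha:F\to\SL_n(\C)$ satisfies $\rk_\alpha(A)\ge\lfloor\rk_F(A)\rfloor$.
\end{proposition}

\begin{proof}
Put $r=\lfloor\rk_F(A)\rfloor$. We may assume $1\le r\le s$. Choose a faithful $\rho:F\to\SL_2(\C)$. By Proposition~\ref{Prop:unif}, there is a $k\le K(s)$ such that $\sigma_k\rho(A)$ has rank at least $(r-1)k+1$.

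Write $n=ak+e$ with $0\le e<k$. Then $a\ge sK(s)>(r-1)e$. Let $\beta$ be the sum of $a$ copies of $\sigma_k\rho$ and $e$ copies of the trivial representation. We have
\[
\rank\beta(A)\ge(r-1)ak+a>(r-1)n.
\]
So the maximum in Lemma~\ref{Lem:int} exceeds $r-1$, and is therefore at least $r$.
\end{proof}

\begin{theorem}[Theorem~\ref{Thm:hb}]
Let $s=\max\{2,\lceil cv\rceil\}$ and $n\ge sK(s)^2$. If $M$ is a taut sutured handlebody whose guts components each have volume at most $v$, then a generic $\alpha:\pi_1(M)\to\SL_n(\C)$ is certifying.
\end{theorem}

\begin{proof}
Let $F=\pi_1(M)$. By Proposition~\ref{Prop:few}, a generic $\alpha$ satisfies $\rk_\alpha(A_P)\ge r_P$ for every guts component $P$. Since $F$ embeds in $\SL_n(\C)$, for each $w\ne1$ the element $1-w$ has positive rank in some representation. By Lemma~\ref{Lem:int} it is invertible in a generic one.

By the Baire category theorem, some $\alpha$ satisfies all of these countably many conditions. This $\alpha$ is admissible, and Proposition~\ref{Prop:guts} gives $d(M,\alpha)=0$. So the Zariski open set $\{\alpha: d(M,\alpha)=0\}$ is non-empty. By irreducibility it meets its image under $\alpha\mapsto\alpha^*$, and we conclude by \eqref{eq:dual}.
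\end{proof}

The last sentence of Theorem~\ref{Thm:hb} follows because $\textnormal{SU}(n)$ and $\SL_n(\Z)$ are Zariski dense in $\SL_n(\C)$.

\begin{proof}[Proof of Corollary~\ref{Cor:twist}]
Push the $m$ twisting curves to successive depths in a collar of $\partial M$. Each manifold in the family is obtained from $(M,\gamma)$ by Dehn surgery on the resulting link. Their doubles are thus Dehn fillings of one manifold. Dehn filling does not increase the Gromov norm \cite[\S6.5]{Th}, so the taut members of the family have bounded volume, and Theorem~\ref{Thm:hb} applies.
\end{proof}

\subsection{A bound from the length of the sutures}

Here we need only Theorem~\ref{Thm:FK} and the following result.

\begin{theorem}[Derksen--Makam \cite{DM}]\label{Thm:DM}
Let $B_0,\ldots,B_g$ be complex $m\times m$ matrices. Suppose $\sum B_i\otimes Y_i$ is invertible for some square matrices $Y_0,\ldots,Y_g$ of a common size. Then the $Y_i$ can be chosen of any size $n\ge\max\{1,m-1\}$.
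\end{theorem}

\begin{proof}[Proof of Proposition~\ref{Prop:linear}]
As $R_\pm$ are incompressible, every disk of the system meets the sutures. The disks meet $R_-$ in $L$ arcs. These cut $R_-$ into pieces which are $\pi_1$-injective in $M$ and lie in a ball, and so are disks. Thus $R_-\to M$ is homotopy equivalent to a surjective map from the dual graph $\Theta$ of the arcs to a rose with $g$ petals. The graph $\Theta$ has $L$ edges, and it has $L+1-g$ vertices because $\chi(R_-)=1-g$.

The induced map on twisted cellular chains is onto, so $d(M,\alpha)=0$ exactly when its kernel is acyclic. In degree one, the kernel consists of the chains whose coefficients sum to zero over each petal. In degree zero, it consists of the chains whose coefficients sum to zero. Each is a sum of $L-g$ copies of the representation space. An edge $e$ over the petal $x_i$, running from $e_0$ to $e_1$, has $\partial(e\otimes u)=e_1\otimes\alpha(x_i)u-e_0\otimes u$. So the differential of the kernel has the form
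\[
B_0\otimes1+\sum_{i=1}^gB_i\otimes\alpha(x_i),
\]
for integer matrices $B_i$ of size $L-g$ which do not depend on $\alpha$.

By Theorem~\ref{Thm:FK} this is invertible for some $\alpha$. Theorem~\ref{Thm:DM} then provides matrices $Y_i$ of size $n$, which we may perturb to be invertible. The representation $\alpha(x_i)=Y_0^{-1}Y_i$ has defect zero, and we conclude by \eqref{eq:dual} as before.
\end{proof}

\section{Restricting to the geometric representation}\label{s:geom}

\begin{theorem}[Theorem~\ref{Thm:geom}]
Let $M$ be taut and atoroidal with $\vol(M)\le v$, and let $\rho:\pi_1(M)\to\SL_2(\C)$ be faithful and without parabolics. Then $d(M,\sigma_n\rho)<n$ for some even $n\le K(\max\{2,\lceil cv\rceil\})$.
\end{theorem}

\begin{proof}
For $g\ne1$, the eigenvalues $\lambda^{\pm1}$ of $\rho(g)$ are not roots of unity. When $n$ is even, the eigenvalues of $\sigma_n\rho(g)$ are odd powers of $\lambda$. Hence $\sigma_n\rho$ is admissible.

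Let $A$ be the block sum of the matrices $A_P$ of Proposition~\ref{Prop:guts}. It has length at most $cv$, and its von Neumann rank is the integer $r=\sum r_P$. For even $n$ we have $d(M,\sigma_n\rho)=n(r-\rk_{\sigma_n\rho}(A))$. Now apply Proposition~\ref{Prop:unif}.
\end{proof}

\subsection{A bound from a triangulation}

To make $n$ explicit we must bound the field in Proposition~\ref{Prop:modp}. We use the following consequence of the geometric and arithmetic B\'ezout inequalities; see \cite[\S2.2]{KPS}. Consider a system of polynomial equations of degree at most two in $m$ unknowns, with integer coefficients bounded by an absolute constant. Then any isolated complex solution generates a number field of degree at most $2^m$, and has logarithmic Weil height at most $2^{O(m)}$.

\begin{proof}[Proof of Theorem~\ref{Thm:eff}]
Choose a maximal tree in the $1$-skeleton of $N$ which contains a maximal tree of $\partial N$. Each of the at most $6t$ edges $e$ then determines an element $g_e$ of $\Gamma=\rho(\pi_1(N))$. Consider the simplicial chain complex of $(M,R_-)$ with coefficients in $\Z[\Gamma]$. The matrix $A=\partial_1\oplus\partial_2$ has $b\le10t$ columns and length at most $s=24t$, and it involves only $1$ and the $g_e^{\pm1}$. Since $M$ is taut, $\pi_1(M)$ injects into $\Gamma$, and Theorem~\ref{Thm:He} gives
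\[
d(M,\sigma_n\rho)=n\big(\rk_\Gamma(A)-\rk_{\sigma_n}(A)\big).
\]

Put $\ell=s^{100t}$. Suppose we have an $\ell$-faithful homomorphism to $\F_q$ with $p>\ell$. By Proposition~\ref{Prop:modp} and Lemma~\ref{Lem:Luck},
\[
\frac{d(M,\sigma_n\rho)}{n}\le10t\left(\frac{5}{100t}+e^{-\sqrt\ell/s^2}+\frac{q^3}{n}\right),
\]
which is less than $1$ for all $n\ge40tq^3$. It remains to find such a homomorphism with $q\le\exp(t^{O(t)})$.

The entries of the $g_e$ satisfy the following equations: each $g_e$ has determinant one; $g_e=1$ on the tree; each triangle gives a relation; and $(\tr g_e)^2=4$ for $e\subset\partial N$. By local rigidity \cite{We,Gar}, all nearby solutions are conjugate to $\rho$. Some two of the $g_e$ do not commute, and so have no common fixed point at infinity. After conjugating, we may assume that the first is upper triangular with upper right entry $1$, and that the second is lower triangular. Only finitely many conjugates satisfy these three further equations. Thus the entries of the $g_e$ form an isolated solution of a quadratic system in at most $24t$ unknowns. They generate a number field $k$ of degree $2^{O(t)}$, and have height $2^{O(t)}$.

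There are at most $(2s+1)^{2\ell}$ nontrivial words $w$ of length at most $2\ell$ in the $g_e^{\pm1}$. For each, choose a nonzero entry $y_w$ of $w^2-1$. Its height is at most $\ell\,2^{O(t)}$. A nonzero element of $k$ of height $H$ is a unit at all but at most $2[k:\Q]H/\log2$ primes of $k$.

Discard each rational prime lying below a prime of $k$ at which some $y_w$ is not a unit, or some $g_e$ is not integral. We have discarded at most $\exp(t^{O(t)})$ primes, so there remains a prime $p$ with $\ell<p\le\exp(t^{O(t)})$. Reduction modulo a prime of $k$ above $p$ is $\ell$-faithful, and its residue field has order $q\le p^{[k:\Q]}\le\exp(t^{O(t)})$.
\end{proof}

\subsection{Failure without a volume bound}

Agol and Dunfield~\cite[\S5]{AD} found a taut sutured handlebody with a discrete, faithful, purely hyperbolic representation which is not certifying. The following examples show that no constant can replace $n_2(v)$ in Theorem~\ref{Thm:geom}.

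\begin{proposition}\label{Prop:sharp}
For every $n_0$ there is a taut sutured handlebody $M$, with a discrete faithful representation $\rho:\pi_1(M)\to\SL_2(\Z)$ without parabolics, such that $d(M,\sigma_n\rho)=n$ for all $n\le n_0$.
\end{proposition}

\begin{proof}
Let $x,y,z$ freely generate a subgroup of $\SL_2(\Z)$ without parabolics. As $u$ ranges over the positive words of length $k$ in $x$ and $y$, the $2^k$ elements $uzu^{-1}$ are freely independent. Their images under $\bigoplus_{n\le n_0}\sigma_n$ are integer matrices of fixed size, with entries at most exponential in $k$. So the $2^{2^k}$ subset sums of these images take only $2^{O(k)}$ values, and two of them agree when $k$ is large. This gives freely independent $w_1,\ldots,w_m$, with $m\ge2$, and signs $\varepsilon_i$ such that
\[
\sum_{i=1}^m\varepsilon_i\,\sigma_n(w_i)=0\qquad\text{for all }n\le n_0.
\]

Let $\Sigma$ be an oriented surface which is a regular neighborhood of two simple closed curves $a$ and $b$, crossing $m$ times with signs $\varepsilon_1,\ldots,\varepsilon_m$. Form $M$ from $\Sigma\times[0,1]$ by attaching two-handles along $a\times0$ and $b\times1$, and let $\gamma=\partial\Sigma\times[0,1]$. Up to homotopy, $M$ consists of two disks joined at $m$ boundary points, so it is a graph with two vertices and $m$ edges between them. Hence $M$ is a handlebody. Each of $R_\pm$ retracts to a graph with two vertices of valence $m$, so $M$ is balanced.

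The manifold $M$ is built from $R_-\times[0,1]$ with a single one-handle and a single two-handle. The differential of the relative chain complex has one term for each crossing. It is $\sum\varepsilon_iy_i$, where $y_1=1$ and $y_2,\ldots,y_m$ is a free basis of $\pi_1(M)$. This element is nonzero in a generic one-dimensional representation, so $M$ is taut by Lemma~\ref{Lem:gap}.

Finally, set $\rho(y_i)=w_1^{-1}w_i$. Then $\rho$ is faithful, and the differential vanishes in $\sigma_n\rho$ for every $n\le n_0$.
\end{proof}

\end{document}
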